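# Hodge bounds for the Betti numbers of arbitrary combinatorial patchworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renaudineau and Shaw bounded the Betti numbers of a primitively patchworked real hypersurface by sums of Hodge numbers. We remove the primitivity hypothesis. For every lattice triangulation we prove their bound with two explicit corrections: a gain that comes from Ehrhart theory, and a loss that is at most linear in the number of simplices of even volume. A linear loss is unavoidable. When all volumes are odd we obtain an exact formula. We extend the bound to complete intersections. We also disprove the Renaudineau–Shaw degeneration conjecture, in every non-singular projective toric variety of dimension at least 4.

## 1. Introduction

Let $P\subset\mathbb R^n$, $n\ge2$, be a non-singular lattice polytope and $Y$ its toric variety. Let $V\subset Y$ be a generic complex hypersurface with Newton polytope $P$, and put
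$$\beta_q=\sum_p h^{p,q}(V).$$
Homology and Betti numbers are taken over $\mathbb F_2$. Volumes are normalised lattice volumes.

Let $K$ be a triangulation of $P$ with vertices in $\mathbb Z^n$, and let $\varepsilon:\operatorname{Vert}K\to\mathbb F_2$ be a sign distribution. Combinatorial patchworking produces from these data a closed PL hypersurface $X\subset\mathbb RY$, recalled in §2. If $K$ is convex, Viro's theorem says that $X$ is isotopic to the real part of a non-singular real algebraic hypersurface with Newton polytope $P$ (see [GKZ, Ch. 11]).

### Previous results

The main theorem of Renaudineau and Shaw [RS, Theorem 1.4] states that
$$b_q(X)\le\beta_q \tag{1}$$
when $K$ is convex and primitive (that is, unimodular). The later work closest to ours is the following.

* Brugallé, López de Medrano and Rau [BLR] removed convexity. Versions for tropical manifolds and for semistable degenerations are in [RRS] and [AM].
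* For primitive $K$, Chenal [C2] computed the first differential of the spectral sequence of [RS] on face cycles. He also sharpened (1) for $q=0$ by a term depending only on $K$.
* Chenal [C1] related the higher differentials to the maps $H_q(X)\to H_q(\mathbb RY)$. Their conjectured vanishing [RS, Conjecture 1.10] is still stated as a conjecture in [C2].
* Dentan [Den] has announced a bound for "almost $\mathbb F_2$-primitive" triangulations, a condition on all $(n-1)$-simplices. Its correction terms are ranks and Euler characteristics of tropical homology groups.
* Asymptotic bounds obtained from critical points are known for non-primitive surfaces [IS] and for doubled triangulations [Dem].

### A bound for every triangulation

For a simplex $\tau\in K$, let $r(\tau)$ be the dimension of the space of linear relations modulo 2 among the vectors $(v,1)\in\mathbb Z^{n+1}$, where $v$ runs over the vertices of $\tau$. If $r=r(\tau)\ge1$, put
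$$\gamma(\tau)=\binom{\dim\tau+r-1}{r-1}\sum_{i=0}^{r-1}\binom{n-\dim\tau+r}{i}.$$
Thus $\gamma(\tau)=1$ when $r(\tau)=1$. Let
$$\Gamma=\sum_{r(\tau)\ge1}\gamma(\tau),$$
and let $E$ be the number of $n$-simplices of $K$ of even volume.

Faces $F$ of $P$ are always non-empty and include $P$ itself. Write $K_F$ for the induced triangulation of $F$, $h(K_F;z)$ for its $h$-polynomial, and $h^*(F;z)$ for the Ehrhart $h^*$-polynomial of $F$. Put
$$\ell(z)=\sum_F(-1)^{\operatorname{codim}F}h(K_F;z),\qquad \ell^*(z)=\sum_F(-1)^{\operatorname{codim}F}h^*(F;z).$$
Denote their coefficients by $\ell_t$ and $\ell^*_t$, and set $a_q=\ell^*_{q+1}-\ell_{q+1}$.

**Theorem A.** *For every lattice triangulation $K$, convex or not, every $\varepsilon$, and $0\le q\le n-1$,*
$$b_q(X)\le\beta_q-a_q+2\Gamma .$$
*Moreover $a_q\ge0$ and $\Gamma\le10^nE$.*

For primitive $K$ we have $a_q=\Gamma=0$, and we recover (1). If all $(n-1)$-simplices have odd volume, then $\Gamma=E$.

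I do not claim that the weights $\gamma(\tau)$ are optimal. When most simplices are even, the bound can be weaker than the Smith–Thom inequality. However, §5 gives algebraic surfaces with $b_0=\beta_0+\frac25E$ and $E$ arbitrarily large, so a term linear in $E$ is necessary.

### An exact formula when all volumes are odd

Let $R$ be the Stanley–Reisner ring of $K$ over $\mathbb F_2$, with variables $x_v$. For an affine function $s:\mathbb Z^n\to\mathbb F_2$, put $\theta_s=\sum_v s(v)x_v$. Let $\bar R$ be the quotient of $R$ by all the $\theta_s$.

Call a simplex *interior* if it is not contained in $\partial P$. Let $J\subset\bar R$ be the graded ideal generated by the monomials $x^\sigma=\prod_{v\in\sigma}x_v$ with $\sigma$ interior. Define
$$\delta(x^m)=\sum_v\big(m_v+\varepsilon(v)\big)\,x_vx^m .$$
This is the derivation $x_v\mapsto x_v^2$ plus multiplication by a linear form. The derivation sends $\theta_s$ to $\theta_s^2$, so $\delta$ acts on $\bar R$ and on $J$. In $\delta^2$ the mixed terms cancel in pairs and the others have even coefficients, so $\delta^2=0$.

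For $q\le n/2$, let $\rho_q$ be the rank of $\delta:J_{n-q}\to J_{n-q+1}$. For $q<n/2$, let $k_q$ be the dimension of the cokernel of $H_q(X)\to H_q(\mathbb RY)$. If $n$ is even, put $k_{n/2}=0$. For $0\le q\le n/2$, set
$$e_q=e_{n-q}=\rho_q+k_q .$$

**Theorem B.** *Suppose that $E=0$. Then $e_0=0$ and*
$$b_q(X)=\beta_q-a_q-e_q-e_{q+1}\qquad(0\le q\le n-1).$$
*For $q<n/2$, the number $k_q$ is the rank of the map*
$$\kappa:H^{n-q}(\mathbb RY)\to H^{n-q+1}(J,\delta),\qquad \kappa(\alpha)=\sum\alpha(\tilde\sigma)\,x^\sigma .$$
*Here $\alpha$ is a cocycle on the copies in $\mathbb RY$ of the simplices of $K$. The sum is over the monochromatic copies $\tilde\sigma$ of interior $(n-q)$-simplices $\sigma$.*

For primitive $K$, the operator $\delta$ is a ring-theoretic counterpart of Chenal's formula in [C2]. What is new in Theorem B is the non-primitive case and the formula for $k_q$.

Theorem B sharpens (1) in every degree, independently of the signs. Let $K$ be primitive, and let $\tau$ be an $(n-1)$-simplex all of whose vertices are interior. The two vertices $v',v''$ opposite to $\tau$ satisfy an integral affine relation $v'+v''=\sum_{v\in\tau}\lambda_vv$. Call $\tau$ *mixed* if the $\lambda_v$ do not all have the same parity.

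**Corollary C.** *Let $K$ be primitive. Suppose it contains $\mu$ pairwise disjoint mixed simplices, no two of which are joined by an edge. Then for every $\varepsilon$,*
$$b_0(X)\le\beta_0-\mu,\qquad b_q(X)\le\beta_q-2\mu\quad(0<q<n-1).$$

The case $q=0$ is of the kind found in [C2].

As an example, take the Freudenthal triangulation of a $d$-fold dilated simplex or cube with $n\ge3$. Every relation above has two coefficients equal to 1 and the rest equal to 0. So $\mu$ can be taken of order $d^n$, and for large $d$ the bound (1) improves by a constant factor in every degree.

### Complete intersections

The next result gives, for ample divisors, the extension asked for in [RS, Remark 1.7].

**Corollary D.** *Let $P_1,\dots,P_k$, $k\geq 2$, be non-singular polytopes with the same normal fan. Let $W$ be a real complete intersection in their toric variety, patchworked as in [Stu] from a convex triangulation $K$ of their Cayley polytope. Then*
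$$b_q(\mathbb RW)\le\sum_ph^{p,q}(W)-a_{q+k-1}+2\Gamma .$$

### The degeneration conjecture is false

The terms $k_q$ in Theorem B can be as large as possible.

**Theorem E.** *Every non-singular polytope has a dilate with a convex primitive triangulation such that, for $\varepsilon=0$, each component of $X$ lies in an affine toric chart $\mathbb R^n\subset\mathbb RY$. Hence $H_q(X)\to H_q(\mathbb RY)$ is zero for all $q>0$.*

*The Renaudineau–Shaw spectral sequence of this $X$ has a non-zero differential on every page $r\equiv n \pmod 2$ with $2\le r\le n-2$. In particular, [RS, Conjecture 1.10] fails for every $n\ge4$.*

### Sources of the method

The proofs do not use (1) or tropical homology. Our filtration is a version of the augmentation filtration of [RS]. The link between the operator $x_v\mapsto x_v^2$ and full subcomplexes comes from toric topology [CC]. Our complexes indexed by faces are modelled on the Ishida complex of toric geometry, and $J$ is an analogue of Stanley's local face module [Sta].

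## 2. Preliminaries

### The patchwork

For a face $F$, let $A_F$ be the space of affine functions $\operatorname{aff}(F)\cap\mathbb Z^n\to\mathbb F_2$. It has dimension $\dim F+1$.

Let $u_1,u_2,\dots$ be the lattice distances to the facets of $P$. The restriction $A_P\to A_F$ is onto. Since $P$ is non-singular, its kernel has as a basis the reductions of those $u_i$ that vanish on $F$.

The manifold $\mathbb RY$ is the quotient of $P\times A_P$ in which $(x,s)\sim(x,s')$ when $s-s'$ restricts to a constant in $A_F$, where $F$ is the smallest face containing $x$. The copies of $F$ in $\mathbb RY$ are thus indexed by $A_F/\langle1\rangle$. The copy of a simplex $\sigma$ indexed by $s$ is *monochromatic* if $\varepsilon+s$ is constant on the vertices of $\sigma$.

For $\emptyset\ne\sigma\in K_F$, take the block dual to $\sigma$ in the barycentric subdivision of $K_F$. The copies $(F,\sigma,s)$ of these blocks, with $s\in A_F/\langle 1\rangle$, form a regular cell decomposition of $\mathbb RY$. The cell $(F,\sigma,s)$ has dimension $\dim F-\dim\sigma$. Its facets are obtained by adding a vertex to $\sigma$, or by replacing $F$ with a facet of $F$ that contains $\sigma$.

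The hypersurface $X$ is the subcomplex of cells for which $\sigma$ is not monochromatic. This is the usual patchwork up to isotopy; compare [BLR]. It is a closed PL manifold, so $b_q(X)=b_{n-1-q}(X)$. It is disjoint from every monochromatic simplex.

### Numerical facts

Put $y_q=h^{q,q}(Y)$, so that $y_q=y_{n-q}$. It is standard [F] that $\sum_qy_qz^q=\sum_F(z-1)^{\dim F}$. Equivalently, $y_q$ is the number of vertices of $P$ with $q$ descending edges, for a generic linear function.

Danilov and Khovanskii [DK, §4] computed the Hodge–Deligne numbers of a generic hypersurface with Newton polytope $F$ in a torus of dimension $f=\dim F$. They satisfy
$$\sum_qe^{p,q}=(-1)^{f-1}\Big[(-1)^p\binom f{p+1}+h^*_{p+1}(F)\Big].$$
Summing over the faces gives
$$\sum_q(-1)^{p+q}h^{p,q}(V)=y_{p+1}+(-1)^{n-1}\ell^*_{p+1}. \tag{2}$$

By the Lefschetz theorem and duality, $h^{p,q}(V)=0$ unless $p=q$ or $p+q=n-1$. For $2q<n-1$ we also have $h^{q,q}(V)=h^{n-1-q,n-1-q}(V)=y_q$. So (2), taken with $p=n-1-q$, yields
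$$\beta_q=\beta_{n-1-q}=y_q+\ell^*_{n-q}\qquad(2q\le n-1). \tag{3}$$

For $\tau\in K$, let $B_\tau(z)$ count, by last coordinate, the lattice points in the open parallelepiped spanned by the vectors $(v,1)$, $v\in\tau$. Set $B_\emptyset=1$. The Betke–McMullen formula [BM] says that $h^*(F;z)=\sum_{\tau\in K_F}B_\tau(z)\,h(\operatorname{lk}_{K_F}\tau;z)$. Hence
$$\ell^*-\ell=\sum_{\tau\ne\emptyset}B_\tau L_\tau,\qquad L_\tau(z)=\sum_{F\supseteq\tau}(-1)^{\operatorname{codim}F}h(\operatorname{lk}_{K_F}\tau;z).$$

Since $P$ is simple, the faces containing $\tau$ form a Boolean lattice. So $L_\tau$ is the local $h$-polynomial of Katz and Stapledon. By [KS, Theorem 6.1], it has non-negative coefficients and satisfies $L_\tau(z)=z^{n-\dim\tau}L_\tau(1/z)$. For $\tau\neq\emptyset$ we also have $B_\tau(0)=0$ and $B_\tau(z)=z^{\dim\tau+1}B_\tau(1/z)$. Therefore
$$\ell^*-\ell=\sum_{q=0}^{n-1}a_qz^{q+1},\qquad a_q=a_{n-1-q}\ge0 .$$
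In particular $\ell_{n+1}=\ell^*_{n+1}=0$. Together with (3), this gives
$$\beta_q-a_q=y_q+\ell_{n-q}\qquad(2q\le n-1). \tag{4}$$

## 3. A double complex

Let $R_F$ be the Stanley–Reisner ring of $K_F$ over $\mathbb F_2$. Define
$$\mathcal T^{c,j}=\bigoplus_{\operatorname{codim}F=c}\operatorname{Map}\big(A_F,(R_F)_j\big).$$
Write $[F,s,x^m]$ for the map with value $x^m$ at $s$ and value $0$ elsewhere. Put
$$D[F,s,x^m]=\sum_{v\in K_F}\big(m_v+\varepsilon(v)+s(v)\big)[F,s,x_vx^m],$$
$$\partial[F,s,x^m]=\sum_{G\text{ facet of }F}[G,s|_G,x^m|_G].$$
Then $D^2=0$, $\partial^2=0$ and $D\partial=\partial D$. Let $\mathcal T$ be the total complex, with degree $t=c+j$ and differential $d=D+\partial$. We use four related complexes:

* $\mathcal T_+$ is the subcomplex where $j\ge1$.
* $\mathcal T_0=\mathcal T/\mathcal T_+$ is the part where $j=0$, with differential $\partial$.
* $\mathcal Y\subset\mathcal T_0$ consists of the functions invariant under $s\mapsto s+1$.
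* $\mathcal S=\mathcal Y\oplus\mathcal T_+$ is the preimage of $\mathcal Y$ in $\mathcal T$.

The complex $\mathcal Y$ is the cellular chain complex of $\mathbb RY$ for its decomposition into copies of faces. Thus $H^t(\mathcal Y)=H_{n-t}(\mathbb RY)$. The constant function $1_F$ on $A_F$ is a cocycle of $\mathcal Y$.

**Lemma 1.** *We have $H^t(\mathcal T_+)\cong H_{n+1-t}(\mathbb RY,X)$. The map $D:\mathcal Y\to\mathcal T_+$ induces the natural map $H_*(\mathbb RY)\to H_*(\mathbb RY,X)$. Consequently $b_q(X)=\dim H^{n-q}(\mathcal S)$.*

*Proof.* For a basis element $[F,s,x^m]$ and a vertex $v\in K_F$, let $\varepsilon_v\in\{0,1\}$ represent $\varepsilon(v)+s(v)$. Put $\nu_v=\lceil(m_v-\varepsilon_v)/2\rceil$. For $v\notin F$, put $\nu_v=0$.

The operator $D$ raises $m_v$ only when $m_v-\varepsilon_v$ is odd, and this does not change $\nu_v$. Hence $D$ and $\partial$ preserve the vector $\nu$, together with the values $\varepsilon_v$ on its support. These data split $\mathcal T_+$ into a direct sum of complexes.

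Consider a summand in which $\nu_v>0$ for some $v$. There $m_v$ takes the two values $2\nu_v+\varepsilon_v-1$ and $2\nu_v+\varepsilon_v$. Both are positive, so passing from one to the other does not change the support of $m$. The $v$-term of $D$ therefore maps the first half of the summand bijectively to the second. It commutes with the other terms of $d$. So the summand is the cone of an isomorphism, and it is acyclic.

The summand $\nu=0$ has as a basis the elements $[F,s,x^\sigma]$ with $\sigma\ne\emptyset$ and $\varepsilon+s\equiv1$ on $\sigma$. These correspond bijectively to the cells $(F,\sigma,s)$ not in $X$. Such a cell has dimension $n+1-t$, and $d$ is the boundary map modulo $X$. This proves the first claim.

The map $D$ sends the indicator function of $\{s,s+1\}\subset A_F$ to the relative chain $\sum_v(F,v,s)$. This chain is the subdivided copy of $F$, which proves the second claim.

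For the third, compare the long exact sequence of $0\to\mathcal T_+\to\mathcal S\to\mathcal Y\to0$ with that of the pair $(\mathbb RY,X)$. ∎

### Weights

Filter $\operatorname{Map}(A_F,\mathbb F_2)$ by polynomial degree. The associated graded algebra is $\Lambda A_F^*$. A vertex $v\in K_F$ defines an element $\bar v\in A_F^*$ by evaluation.

An element of $\mathcal T^{c,j}$ whose polynomial degree in $s$ is at most $i$ is said to have *weight* at most $i+2c$. The operator $D$ raises polynomial degree by at most one. The operator $\partial$ is built from sums over one coordinate, so it lowers polynomial degree by at least one. Thus $d$ raises weight by at most one. Consequently "weight minus degree" defines a filtration by subcomplexes, and it is finite in each degree.

For any of our complexes $\mathcal A$, write $H^{t,w}(\mathcal A)$ for the cohomology of the associated graded complex $\operatorname{gr}\mathcal A$ in degree $t$ and weight $w$. The graded differential has bidegree $(1,1)$, and
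$$\dim H^t(\mathcal A)\le\sum_w\dim H^{t,w}(\mathcal A). \tag{5}$$

On the summand indexed by $F$, the graded version of $D$ gives the Koszul complex
$$\operatorname{Kos}_F=\Big(R_F\otimes\Lambda A_F^*,\ \sum_vx_v\,\bar v\wedge\Big).$$
We write $H^{j,i}(\operatorname{Kos}_F)$ for its cohomology in degree $j$ in $x$ and exterior degree $i$.

We will also use the following fact, which is immediate from the definitions.

**(∗)** In degree $t$, the complex $\operatorname{gr}\mathcal T_0$ has only weights $\ge2t$. Its part of weight $2t$ is spanned by the $1_F$ with $\operatorname{codim}F=t$.

## 4. The graded cohomology

Let $\mathcal I$ be the two-term complex $\operatorname{Map}(\mathbb F_2,\mathbb F_2)\to\mathbb F_2$ given by summation. It sends the coordinate function to $1$ and the constant function to $0$. Its cohomology is spanned by the constant function, and the same is true for $\operatorname{gr}\mathcal I$.

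**Lemma 2.** *The group $H^{t,w}(\mathcal Y)$ is zero for $w\ne2t$, and has dimension $y_t$ for $w=2t$. The group $H_q(\mathbb RY)$ has dimension $y_q$ and is spanned by the $1_F$ with $\dim F=q$.*

*Proof.* Fix a generic linear function, and filter $\mathcal Y$ by the highest vertex of $F$. Let $v$ be a vertex of $P$ with $q$ descending edges. The faces with highest vertex $v$ correspond to the subsets of these edges. On each such face, the slopes along its edges at $v$ are coordinates on $A_F/\langle1\rangle$.

So the subquotient attached to $v$ is $\mathcal I^{\otimes q}$. Its cohomology, graded or not, is spanned by $1_F$ for the largest such face $F$. These elements are cocycles of $\mathcal Y$. They therefore give bases of the cohomology of $\mathcal Y$ and of $\operatorname{gr}\mathcal Y$. ∎

Let $\mathcal C\subset\mathcal T_+$ be the kernel of $\partial$ on the column $c=0$. For a monomial $x^m\ne1$ of $R$, let $G(m)$ be the smallest face of $P$ containing its support.

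**Lemma 3.** *We have $\mathcal C=\bigoplus_{x^m\ne1}x^m\operatorname{Map}(A_{G(m)},\mathbb F_2)$, with functions pulled back to $A_P$. The inclusion $\mathcal C\subset\mathcal T_+$ is a filtered quasi-isomorphism. In particular, $H^{t,w}(\mathcal T_+)=0$ for $w>n+1$.*

*Proof.* The operator $\partial$ preserves the monomial. Fix $x^m$, and let $u_1,\dots,u_k$ be the facet distances that vanish on $G(m)$. Extend their reductions to a basis of $A_P$. In the resulting coordinates, the $x^m$-part of $(\mathcal T_+,\partial)$ is
$$\mathcal I^{\otimes k}\otimes\operatorname{Map}(A_{G(m)},\mathbb F_2).$$
So the rows of $\mathcal T_+$ resolve $\mathcal C$, and the rows of $\operatorname{gr}\mathcal T_+$ resolve $\operatorname{gr}\mathcal C$. Finally, all weights in $\mathcal C$ are at most $\dim A_P=n+1$. ∎

Put $\eta^{t,w}=\dim H^{t,w}(\mathcal T)$. The next lemma takes the place of primitivity.

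**Lemma 4.** *For any integers $t_1,t_2,\ldots\le n$,*
$$\sum_{u\ge1}\eta^{t_u,\,n+1-u}\le\Gamma .$$
*If $E=0$, then $H^{j,i}(\operatorname{Kos}_F)=0$ whenever $i\le\dim F$, and $\eta^{t,w}=0$ for all $t$ and all $w\le n$.*

*Proof.* Fix a face $F$ of codimension $c$. Call $\tau\in K_F$ *inner* if it meets the relative interior of $F$. Let $\mathbb F_2[\tau]$ be the polynomial ring on the vertices of $\tau$. Let $M^k$ be the direct sum of the $\mathbb F_2[\tau]$ over the inner simplices of codimension $k$ in $F$. Sums of restriction maps give a complex of $R_F$-modules
$$0\to R_F\to M^0\to M^1\to\cdots .$$

This complex is exact. Indeed, fix a monomial with support $\sigma$, possibly empty. Its part of $M^\bullet$ is the Borel–Moore chain complex of the intersection of the open star of $\sigma$ with $\operatorname{relint}F$. This is a contractible open subset of $\operatorname{aff}F$. Its Borel–Moore homology is therefore spanned by the fundamental class, which is the image of the monomial of $R_F$.

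Tensor this resolution with $\Lambda A_F^*$, and put $\operatorname{Kos}_\tau=\mathbb F_2[\tau]\otimes\Lambda A_F^*$. Then
$$\dim H^{j,i}(\operatorname{Kos}_F)\le\sum_{\tau\text{ inner}}\dim H^{j-k,\,i-k}(\operatorname{Kos}_\tau),\qquad k=\dim F-\dim\tau . \tag{6}$$

We now compute the right side. Let $r=r(\tau)$ and $b=\dim\tau+1-r$. Choose a basis $\xi_1,\dots,\xi_b$ of the span of the $\bar v$, $v\in\tau$. Then $\sum_{v\in\tau} x_v\bar v=\sum_{i\le b}l_i\xi_i$, where the $l_i$ are independent linear forms. Hence
$$H(\operatorname{Kos}_\tau)\cong\mathbb F_2[\tau]/(l_1,\dots,l_b)\ \otimes\ (\xi_1\wedge\dots\wedge\xi_b)\ \otimes\ \Lambda(\mathbb F_2^{k+r}). \tag{7}$$
The first factor is a polynomial ring in $r$ variables.

If $r=0$, then (7) lives in exterior degrees at least $\dim\tau+1$. It then contributes nothing to (6) for $i\le\dim F$. When $E=0$, all $r(\tau)$ vanish, and the claim about $\operatorname{Kos}_F$ follows.

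Filtering $\operatorname{gr}\mathcal T$ by $c$ gives
$$\eta^{t,w}\le\sum_F\dim H^{t-c,\,w-2c}(\operatorname{Kos}_F).$$
If $E=0$ and $w\le n$, the right side is zero.

In general, take $w=n+1-u$ with $u\ge1$, and take $t\le n$. Each simplex $\tau$ is inner for exactly one face $F$. By (6), it contributes the part of (7) whose degree in $x$ is $t-n+\dim\tau\le\dim\tau$ and whose exterior degree is $\dim\tau+1-c-u$. This part is zero if $r=0$. Otherwise its dimension is at most
$$\binom{\dim\tau+r-1}{r-1}\binom{n-\dim\tau+r}{r-c-u}.$$
The sum of these numbers over $u\ge1$ is at most $\gamma(\tau)$. ∎

**Lemma 5.** *If $2t\ge n+1$, then $\sum_{u\ge0}(-1)^u\eta^{t-u,\,n+1-u}=\ell_t$.*

*Proof.* The parts of $\operatorname{gr}\mathcal T$ of bidegrees $(t-u,n+1-u)$, $u\in\mathbb Z$, form a finite complex. A face $F$ of codimension $c$ contributes the spaces
$$(R_F)_j\otimes\Lambda^{\dim F+1-(t-j)}A_F^*,\qquad u=t-j-c.$$
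So the Euler characteristic of this complex is
$$\sum_F(-1)^c\sum_j(-1)^{t-j}\binom{\dim F+1}{t-j}\dim(R_F)_j=\sum_F(-1)^ch_t(K_F)=\ell_t .$$

It remains to see that there is no cohomology for $u<0$. For $\mathcal T_+$ this follows from Lemma 3. For $\mathcal T_0$ it follows from (∗), because $n+1-u<2(t-u)$. ∎

## 5. Proof of Theorem A

The numbers $b_q$, $\beta_q$ and $a_q$ are invariant under $q\mapsto n-1-q$. So assume $2q\le n-1$, and put $t=n-q$. Then $2t\ge n+1$.

First let $w>n+1$. The sequence $0\to\mathcal T_+\to\mathcal S\to\mathcal Y\to0$ and Lemma 3 give
$$\dim H^{t,w}(\mathcal S)\le\dim H^{t,w}(\mathcal Y).$$

For $w\le n+1$ we use a second exact sequence,
$$0\to\mathcal S\to\mathcal T\to\mathcal Y\to0 .$$
Its last map projects to $\mathcal T_0$ and then sends $\phi$ to $\phi(s)+\phi(s+1)$. This map sums over one coordinate. So it lowers weight by one, and the associated graded sequence is exact. Hence
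$$\dim H^{t,w}(\mathcal S)\le\eta^{t,w}+\dim H^{t-1,\,w-2}(\mathcal Y).$$

By Lemma 2, the terms involving $\mathcal Y$ in these two estimates vanish unless $w=2t$. For $w=2t$ the contribution is $y_t$ if $2t>n+1$, and $y_{t-1}$ if $2t=n+1$. In both cases it equals $y_q$. So Lemma 1 and (5) give
$$b_q(X)\le y_q+\eta^{t,n+1}+\sum_{u\ge1}\eta^{t,\,n+1-u}.$$
By Lemma 5,
$$\eta^{t,n+1}\le\ell_t+\sum_{u\ge1}\eta^{t-u,\,n+1-u}.$$
Each of the two sums is at most $\Gamma$, by Lemma 4. Together with (4), this proves $b_q(X)\le\beta_q-a_q+2\Gamma$.

We showed $a_q\ge0$ in §2. It remains to bound $\Gamma$. Every simplex with $r(\tau)\ge1$ is a face of an $n$-simplex of even volume. Bounding binomial coefficients by powers of 2 gives
$$\gamma(\tau)\le2^{n-1}4^{r(\tau)}\le2^{n-1}4^{\dim\tau}.$$
The sum of these bounds over the faces of one $n$-simplex is at most $2^{n-3}5^{n+1}\le10^n$. Hence $\Gamma\le10^nE$. ∎

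**Example (a linear term is necessary).** Let $P=[0,2]^2\times[0,2k]$, cut into $k$ cubes of side 2. Call a corner $2v$ negative if $v_1+v_2+v_3$ is odd, and positive otherwise. Slice the four negative corners off each cube. This gives a convex triangulation with $E=5k$.

All vertices have even coordinates, so every copy of $P$ has the same sign pattern. No two negative vertices are adjacent. Thus $X$ consists of one sphere around each copy of a negative vertex, and $b_0(X)=4+4(k-1)=4k$.

The polytope has $2k-1$ interior lattice points, so $\beta_0=2k$. Therefore $b_0(X)=\beta_0+\frac25E$.

## 6. Proofs of Theorem B and Corollary C

Assume $E=0$. Define $\pi:\mathcal T\to\bar R$ to be zero on the columns $c\ge1$, and set $\pi(\phi)=\sum_{s\in A_P}\phi(s)$ on the column $c=0$.

We have $(D\phi)(s)=(\delta+\theta_s)\phi(s)$, so $\pi$ is a chain map to $(\bar R,\delta)$. Summation over $A_P$ extracts the coefficient of polynomial degree $n+1$. Hence $\pi$ kills all elements of weight at most $n$. By Lemma 3, $\pi(\mathcal C)=J$. Let $\mathcal N$ be the kernel of $\pi:\mathcal C\to J$.

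In Steps 1 and 2 we assume $2t>n+1$.

**Step 1: the graded cohomology of $\mathcal C$.** Consider the graded long exact sequence of $0\to\mathcal T_+\to\mathcal T\to\mathcal T_0\to0$. By Lemmas 3 and 4 and by (∗),
$$H^{t,w}(\mathcal C)=0\qquad(w\le n), \tag{8}$$
and there is an exact sequence
$$H^{t-1,n}(\mathcal T_0)\to H^{t,n+1}(\mathcal C)\to H^{t,n+1}(\mathcal T)\to0 . \tag{9}$$
By (∗), the first term of (9) vanishes unless $t=n/2+1$. In that case it is spanned by the $1_F$ with $\dim F=n/2$.

The columns $c\ge1$ of $\operatorname{gr}\mathcal T$ have no cohomology in weight $n+1$. This follows from Lemma 4, since $n+1-2c\le n-c$. Therefore $\pi$ embeds $H^{t,n+1}(\mathcal T)$ in $H^{t,n+1}(\operatorname{Kos}_P)=\bar R_t$. By (9), the image is $\pi(\mathcal C^t)=J_t$. Lemmas 4 and 5 now give
$$H^{t,n+1}(\mathcal T)\cong J_t,\qquad\dim J_t=\ell_t . \tag{10}$$

**Step 2: the cohomology of $\mathcal N$.** Suppose $\dim F=n/2$. Then $1_F$ has weight $n$, and $d1_F=D1_F$ is a cocycle of $\mathcal T_+$ of weight at most $n+1$. By Lemma 3 there is $\psi\in\mathcal T_+$ of weight at most $n$ such that $z_F=d(1_F+\psi)$ lies in $\mathcal C$. Since $\pi(1_F+\psi)=0$, we have $z_F\in\mathcal N$. The leading terms of the $z_F$ span the image of the first map in (9).

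Let $z\in\mathcal N^t$ be a cocycle. By (9) and (10), the class of its term of weight $n+1$ lies in that image. So we can reduce $z$ to weight at most $n$ by subtracting a combination of the $z_F$ and the coboundary of an element of $\mathcal C$ of weight at most $n$. By (8) and descending induction on the weight, what remains is again such a coboundary.

Elements of $\mathcal C$ of weight at most $n$ lie in $\mathcal N$. Hence $H^t(\mathcal N)=0$ for $t>n/2+1$. If $n$ is even, $H^{n/2+1}(\mathcal N)$ is spanned by the $z_F$.

**Step 3: the Betti numbers.** Let $\iota_q:H_q(\mathbb RY)\to H_q(\mathbb RY,X)$ be the natural map. By Lemmas 1 and 2, the classes of the $z_F$ span the image of $\iota_{n/2}$. The long exact sequence of $0\to\mathcal N\to\mathcal C\to J\to0$ therefore gives
$$H_q(\mathbb RY,X)\cong H^{n+1-q}(J)\quad(q<n/2),\qquad \operatorname{coker}\iota_{n/2}\cong H^{n/2+1}(J)\quad(n\text{ even}). \tag{11}$$

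For $q<n/2$ we have $k_q=\operatorname{rank}\iota_q$. Since $\dim J_{n+1}=\ell_{n+1}=0$, we get $e_0=0$.

Let $2q<n-1$. The sequence of the pair, followed by (11) and (10), gives
$$\begin{aligned}b_q(X)&=\dim\ker\iota_q+\dim\operatorname{coker}\iota_{q+1}\\&=y_q-k_q+\dim H^{n-q}(J)-k_{q+1}\\&=y_q+\ell_{n-q}-e_q-e_{q+1}.\end{aligned}$$
By (4), this is the stated formula. Symmetry gives the formula for $2q>n-1$.

**Step 4: the middle degree.** Let $n$ be odd. It suffices to show that the two sides of the formula have the same alternating sum over $q$. Note that $\chi(\mathbb RY)=\sum_F(-2)^{\dim F}=0$.

Since $E=0$, each non-empty $\sigma\in K_F$ is monochromatic in exactly $2^{\dim F-\dim\sigma}$ copies of $F$. Including the empty simplex, we have
$$\sum_{\sigma\in K_F}(-2)^{\dim F-\dim\sigma}=(-1)^{\dim F+1}h(K_F;-1).$$
Summed over $F$, the empty simplices contribute $-2\chi(\mathbb RY)=0$. Hence $\chi(X)=-\chi(\mathbb RY,X)=-\ell(-1)$.

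On the other hand, $y_0=1$ and $\ell_0^*=-1$, so (2) gives $\sum_q(-1)^q\beta_q=-\ell^*(-1)$. Thus $\sum_q(-1)^q(\beta_q-a_q)=-\ell(-1)$. The terms $e_q$ cancel in the alternating sum, so the two sides agree.

**Step 5: the map $\kappa$.** Let $\alpha$ be an $(n-q)$-cocycle. Its Poincaré dual is the sum of the cells $(P,\sigma,s)$, each weighted by the value of $\alpha$ on the corresponding copy of $\sigma$.

The image of this cycle in $\mathcal T_+$ is a cocycle in the column $c=0$, so it lies in $\mathcal C$. The map $\pi$ kills its terms with $\sigma\subset\partial P$, by Lemma 3, and sends the others to $\kappa(\alpha)$. So (11) identifies $\kappa$ with $\iota_q$. This proves Theorem B. ∎

*Proof of Corollary C.* It suffices to show that $\delta:J_j\to J_{j+1}$ has rank at least $\mu$ for $1\le j\le n-1$. Then $e_q\ge\mu$ for $1\le q\le n-1$, and Theorem B applies.

Let $Z$ be the smooth complex toric variety whose fan is the cone over $K$. Let $Z_\sigma$ be the orbit closure attached to a simplex $\sigma$; it is compact if $\sigma$ is interior. We use two standard facts [F, Ch. 5]:

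* The assignment $x_v\mapsto[Z_v]$ defines a ring map $\bar R\to H^{2*}(Z)$.
* For an interior $(n-1)$-simplex $\tau$ and $v\in\tau$, we have $Z_v\cdot Z_\tau=-\lambda_v$.

Let $\tau_1,\dots,\tau_\mu$ be the given mixed simplices. Split the vertices of $\tau_i$ into $\tau_i'$ and $\tau_i''$, with $|\tau_i'|=j$. Both parts are interior simplices. The value of $\delta x^{\tau_i'}$ on $[Z_{\tau_i''}]$ is
$$\sum_v\varepsilon(v)\,Z_v\cdot Z_{\tau_i}+\sum_{v\in\tau_i'}\lambda_v\pmod2 .$$
The first sum does not depend on the splitting. Since $\tau_i$ is mixed, the second sum can be given either parity. So we can choose the splitting to make this value 1.

For $i\ne i'$, the value of $\delta x^{\tau_i'}$ on $[Z_{\tau_{i'}''}]$ is zero, because $Z_{\tau_i'}$ and $Z_{\tau_{i'}''}$ are disjoint. So the $\mu$ elements $\delta x^{\tau_i'}$ are linearly independent. ∎

## 7. Proof of Corollary D

We use the Cayley trick, as in [DK] and [BB]. Let $B$ be the toric variety of the $P_i$. The Cayley polytope $P$ is non-singular, and its toric variety $Y$ is a $\mathbb P^{k-1}$-bundle over $B$.

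The Viro polynomial of $K$ has the form $\sum_i\zeta_if_i$, where the $\zeta_i$ are fibre coordinates. It defines a non-singular real hypersurface $V\subset Y$, and $W=\{f_1=\dots=f_k=0\}$. The projection $\varphi:V\to B$ has fibre $\mathbb P^{k-1}$ over $W$, and is a $\mathbb P^{k-2}$-bundle elsewhere. Additivity of the Hodge–Deligne polynomial gives
$$h^{p,q}(V)=\sum_{i=0}^{k-2}h^{p-i,q-i}(B)+h^{p-k+1,\,q-k+1}(W).$$

Let $\xi\in H^1(\mathbb RY)$ be the class dual to $\mathbb RV$. Its powers define a morphism
$$\bigoplus_{i=0}^{k-2}\mathbb F_2[-i]\to R\varphi_*\mathbb F_2$$
in the derived category of sheaves on $\mathbb RB$. By proper base change, its cone is the constant sheaf on $\mathbb RW$, placed in degree $k-1$.

This morphism is injective on global cohomology. Indeed, its composite with the Gysin map to $H^*(\mathbb RY)$ is multiplication by $\xi$ on $\bigoplus_{i\le k-2}H^*(\mathbb RB)\,\xi^i$, which is injective by the Leray–Hirsch theorem. Hence
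$$b_q(\mathbb RV)=\sum_{i=0}^{k-2}b_{q-i}(\mathbb RB)+b_{q-k+1}(\mathbb RW).$$

By Lemma 2, $b_q(\mathbb RB)=\sum_ph^{p,q}(B)$. Subtracting the two formulas gives
$$\sum_ph^{p,q}(W)-b_q(\mathbb RW)=\beta_{q+k-1}-b_{q+k-1}(\mathbb RV).$$
Now apply Theorem A. ∎

## 8. Proof of Theorem E

We construct a fine system of monochromatic walls, which $X$ cannot cross.

For a vertex $v$ of $P$, let $P_v$ be the complement in $P$ of the facets that do not contain $v$. The preimage of $P_v$ in $\mathbb RY$ is an affine chart $\mathbb R^n$. The sets $P_v$ form an open cover of $P$. So after dilating $P$, we may assume that every subset of diameter at most 1 in the sup norm lies in some $P_v$.

**The triangulation.** For a set $I$ of facets, put $u_I=\sum_{i\in I}u_i$. Let $z_1,\dots,z_n$ be the coordinates on $\mathbb R^n$, and put $z_0=0$. Cut $P$ along all integer level sets of the non-constant functions among the $u_I+2z_j$, $0\le j\le n$.

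Only finitely many hyperplanes are involved. The resulting subdivision has rational vertices. It is convex, because it is induced by the sum of the absolute values of the equations of the hyperplanes.

We use the Knudsen–Mumford–Waterman theorem [KKMS, Ch. III, Theorem 4.1]. It implies that every convex lattice subdivision of a polytope has a dilate that admits a convex primitive refinement. So there are an even integer $N$ and a convex primitive triangulation $K$ of $NP$ that refines the dilate of our subdivision.

From now on, $u_i$ denotes the lattice distance to a facet of $NP$. Then $K$ has the following property:

> If $(u_I+2z_j)(x)\in N\mathbb Z$, then $u_I+2z_j$ is constant on the smallest simplex of $K$ containing $x$.

**A function on $\mathbb RY$.** For $x\in NP$ and $s\in A_{NP}$, define
$$g(x,s)=\min\{\,u_I(x)\ :\ u_I\bmod2\in\{s,\,s+1\}\,\}.$$
The set is non-empty, because the reductions of the $u_i$, together with $1$, span $A_{NP}$.

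Clearly $g(x,s+1)=g(x,s)$. If $u_i(x)=0$, then adding $i$ to $I$ or removing it from $I$ shows that $g(x,s+u_i)=g(x,s)$. So $g$ is a continuous function on $\mathbb RY$.

**The walls.** Take $\varepsilon=0$. Suppose that $g+2z_j$ takes a value in $N\mathbb Z$ at a point $(x,s)$. Choose $I$ attaining the minimum, and let $\sigma$ be the smallest simplex containing $x$.

By the property above, $u_I+2z_j$ is an even constant on $\sigma$. So $u_I$ is even at every vertex of $\sigma$, and hence $s$ is constant on these vertices. This copy of $\sigma$ is therefore monochromatic, and $(x,s)\notin X$.

It follows that, on a component of $X$, each of the functions $g,\ g+2z_1,\dots,g+2z_n$ stays in an interval of length $N$. So each $z_j$ varies by at most $N$ on the component. By our initial dilation, the component lies in an affine chart. Hence $H_q(X)\to H_q(\mathbb RY)$ is zero for all $q>0$.

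**The spectral sequence.** Chenal's vanishing criterion [C1] states the following. For $r\ge2$ with $r\equiv n\pmod2$, the differentials on page $r$ vanish if and only if $H^q(\mathbb RY)\to H^q(X)$ is injective for $q=(n-r)/2$.

If $r\le n-2$, then $q\ge1$. In our example the map is then zero, while its source has dimension $y_q\ge1$. So page $r$ has a non-zero differential. ∎
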